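\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Rem}{Rem}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Optimal rates in de Jong's theorem]{On optimal rates and influence-free bounds in de Jong's theorem}
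\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the quantitative de Jong theorem for degenerate $U$-statistics of order $p$ of a finite or infinite independent sequence. The known Wasserstein and Kolmogorov bounds involve the square root of the fourth cumulant. Assuming only a finite fourth moment, we prove a bound that is linear in the third and fourth cumulants, up to a Lyapunov ratio accounting for the jumps. For smooth test functions we obtain an Edgeworth expansion whose error is of the order of the square of the known bound. The constants in these bounds are explicit. For homogeneous sums we show that the dependence on the cumulants is optimal, and that the influence term can be dropped at all large orders unless the inputs are two-valued. In particular, the kurtosis threshold of Nourdin, Peccati, Poly and Simone is at most $1+2/p$, and it equals $2$ for quadratic forms.
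\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $F$ be a completely degenerate $U$-statistic of order $p$ with variance one. Write $\kappa_3=\E[F^3]$ and $\kappa_4=\E[F^4]-3$, let $\rho^2$ be the largest influence of a single variable on $F$, and let $Z\sim N(0,1)$. By de Jong's theorem \cite{dJ90}, $F$ is close to $Z$ in distribution when $\kappa_4$ and $\rho$ are small. D\"obler and Peccati \cite{DP17} quantified this in the Wasserstein distance $d_{\mathcal W}$, and D\"obler \cite{Doe23} did so in the Kolmogorov distance $d_{\mathcal K}$. The recent article \cite[Theorem 3.1]{Doe26} extends both bounds to infinite sequences. Up to the value of the absolute constant $C$, it states that
\begin{equation}\label{old}
d(F):=\max\bigl\{d_{\mathcal W}(F,Z),d_{\mathcal K}(F,Z)\bigr\}\leq C\sqrt{|\kappa_4|}+C\bigl(1+\sqrt{K_p}\bigr)\rho,
\end{equation}
where $K_p$ is an implicitly defined combinatorial constant. The same square root appears in the fourth moment bounds for Rademacher chaos \cite{DK19,Zhe19} and for Poisson chaos (see \cite{Zhe26}).

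Two results suggest that more is true. First, on a Wiener chaos the exact rate in total variation is $|\kappa_3|+\kappa_4$. This is the \textit{optimal fourth moment theorem} of Nourdin and Peccati \cite{NP15}, preceded by \cite{BBNP12} for smooth test functions. Mansanarez, Poly and Swan \cite{MPS25} have extended it to Edgeworth expansions of every order and to chaoses of diffusive Markov operators; see also \cite{Man26}. These works use the chain rule and the equivalence of moments on a chaos, and neither is available for general $U$-statistics. Homogeneous sums are reached in \cite{MPS25} under a moment matching condition.

Second, Nourdin, Peccati, Poly and Simone \cite{NPPS16} showed that no influence condition is needed for homogeneous sums in i.i.d.\ standardized variables with $\E[X^3]=0$ and $\E[X^4]\geq3$. They raised the problem of the smallest number $r_p$ that can replace $3$ at order $p$; see also \cite[Chapter 5]{Sim17}. We are not aware of any order $p\geq2$ for which $r_p$ had been determined.

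\subsection{Results and contributions of this work}
Let $\Delta_k$ be the change in $F$ when the $k$-th variable is resampled, and put $\tau^2=\frac1{2p}\sum_k\E[\Delta_k^4]$. We prove the following.
\begin{enumerate}[1)]
\item For every normalized degenerate $U$-statistic with a finite fourth moment,
\[d(F)\leq \tfrac12|\kappa_3|+12\sqrt p\,|\kappa_4|+5\tau\]
(Theorem \ref{main}). The right-hand side is at most of the order of \eqref{old} when the latter is small, and it can be of the order of its square.
\item For smooth test functions, the one-term Edgeworth expansion has an error of at most $\frac94\sqrt p\,\bigl(|\kappa_4|+p\binom{2p}{p}\rho^2\bigr)$. Moreover, \eqref{old} holds with $K_p=p\binom{2p}p$ (Corollary \ref{explicit}).
\item For homogeneous sums of fixed order in i.i.d.\ variables with eight moments, in particular for Rademacher chaos, $d(F)+\rho$ is of the exact order $|\kappa_3|+|\kappa_4|+\rho$ (Theorem \ref{twosided}).
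\item If the inputs of a homogeneous sum are i.i.d.\ and take at least three values, then $\rho$ can be deleted from \eqref{old} for all $p$ above an explicit level, with no condition on the third moment (Theorem \ref{free}). Hence \eqref{old} holds for such sums with constants independent of $p$. We also obtain $r_p\leq1+2/p$ and $r_2=2$ (Corollary \ref{threshold}).
\end{enumerate}

Several ingredients come from earlier work. The exchangeable pair and the identities of Lemma \ref{square} are those of \cite{DP17}, in the spectral form introduced by Ledoux \cite{Led12}. Handling indicator test functions through $\Delta_k|\Delta_k|$ is the method of Shao and Zhang \cite{SZ19}, applied to $U$-statistics in \cite{Doe23}. Proposition \ref{top} adapts the comparison with Gaussian contractions used for Rademacher chaos in \cite{DK19,Zhe19}. Playing the bounded spectrum of the carr\'e du champ against the one-dimensional Ornstein--Uhlenbeck operator is an idea of \cite{MPS25}. Our Proposition \ref{key} is a continuous-time version of it, which allows jumps and needs only four moments. Finally, fourth moments are expanded around the Gaussian law in \cite{NPPS16}, whereas we expand them around a two-point law.

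The article is organized as follows. Section \ref{sec:cdc} develops the estimates on product spaces. Section \ref{sec:main} contains the main theorem and its proof, and Section \ref{sec:hom} treats homogeneous sums. The proof of Proposition \ref{top} is deferred to Section \ref{sec:top}.

\section{Carr\'e-du-champ estimates on product spaces}\label{sec:cdc}

\subsection{Setup and notation}
Let $\X=(X_k)_{k\in\N}$ be independent random variables with values in arbitrary measurable spaces, and let $\X'$ be an independent copy of $\X$. Replacing $X_k$ by $X_k'$ in $\X$ gives the sequence $\X^{(k)}$. Every square-integrable functional $G$ of $\X$ has an orthogonal \textit{Hoeffding decomposition} $G=\sum_MG_M$, indexed by the finite sets $M\subseteq\N$. Here $G_M$ depends only on $(X_j)_{j\in M}$ and is centered in each of these variables. The operators
\[D_kG:=G-\E[G\,|\,X_j,\,j\neq k]=\sum_{M\ni k}G_M\]
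are commuting orthogonal projections; see \cite[Section 2]{Doe26}. We write $J_rG=\sum_{|M|=r}G_M$, and $\mathcal H_r$ denotes the range of $J_r$.

Throughout, $p\geq1$ and $F=f(\X)\in\mathcal H_p\cap L^4$ satisfies $\E[F^2]=1$. We set $\Delta_k=f(\X^{(k)})-f(\X)$, $\Inf_k=\E[(D_kF)^2]$ and
\[\tau^2=\frac1{2p}\sum_k\E[\Delta_k^4],\qquad \rho^2=\sup_k\Inf_k,\qquad \cI=\sum_k\Inf_k^2 .\]
Since $\sum_k\Inf_k=p$, we have $\cI\leq p\rho^2$.

\begin{lemma}\label{trunc}
Let $F_n$ be $\E[F\,|\,X_1,\dots,X_n]$ divided by its $L^2$-norm, for $n$ large. Then $F_n\in\mathcal H_p$ and $F_n\to F$ in $L^4$. The quantities $\tau$ and $\cI$ of $F_n$ converge to those of $F$, and $d(F)\leq\liminf_nd(F_n)$.
\end{lemma}

\begin{proof}
The $L^4$-convergence follows from the martingale convergence theorem. For $k\leq n$, the $k$-th increment of $\E[F\,|\,X_1,\dots,X_n]$ is $\E[\Delta_k\,|\,X_1,\dots,X_n,X_k']$, whose fourth moment increases to $\E[\Delta_k^4]$. Likewise, its $k$-th influence increases to $\Inf_k$. Monotone convergence now handles $\tau$ and $\cI$. The last claim is the lower semicontinuity of the two distances \cite[Lemma 3.4]{Doe26}.
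\end{proof}

For the rest of this section, $F$ depends only on $X_1,\dots,X_n$, and sums over coordinates run from $1$ to $n$.

\subsection{The square of a degenerate $U$-statistic}
For a function $\psi$ of two variables we write
\[\M[\psi(F,F^*)]:=\frac1{2p}\sum_k\E\bigl[\psi(F,F+\Delta_k)\,\big|\,\X\bigr],\]
and inside $\M$ we abbreviate $\Delta=F^*-F$. Thus $\tau^2=\E\M[\Delta^4]$. By exchangeability, $\E\M$ is invariant under swapping $F$ and $F^*$. The operator $A:=p^{-1}\sum_kD_k$ is bounded and self-adjoint, and it acts on $\mathcal H_r$ as multiplication by $r/p$. Whenever the terms are integrable,
\begin{equation}\label{A}
\begin{aligned}
A[u(F)]&=-2\M[u(F^*)-u(F)],\\
\E\bigl[w(F)A[u(F)]\bigr]&=\E\M\bigl[(w(F^*)-w(F))(u(F^*)-u(F))\bigr].
\end{aligned}
\end{equation}
In particular, $\M[\Delta]=-F/2$. Put
\[Q_r:=J_r(F^2),\qquad R:=\M[\Delta^2]-1\geq-1 .\]
In the notation of \cite{Doe26}, $p(1+R)$ is the carr\'e du champ $\Gamma_0(F,F)$.

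\begin{lemma}\label{square}
One has $R=\sum_{r=1}^{2p-1}(1-\frac r{2p})Q_r$ and $\E[FR]=\kappa_3/2$. Moreover,
\begin{equation}\label{sigma}
\E[R^2]\leq\sigma^2:=\sum_{r=1}^{2p-1}\Bigl(1-\frac r{2p}\Bigr)\norm{Q_r}_2^2=\E[F^2R]=\frac{\kappa_4}3+\frac{\tau^2}6 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A}, $A[F^2]=2F^2-2\M[\Delta^2]$, so $1+R=(1-A/2)F^2$. Also $F^2=1+\sum_{r=1}^{2p}Q_r$, because $F^2$ is a sum of functions of at most $2p$ variables. This gives everything except the last equality in \eqref{sigma}. For that one, use $a^3-b^3=(a-b)\bigl(\frac32(a^2+b^2)-\frac12(a-b)^2\bigr)$ and exchangeability:
\[\E[F^4]=\E[F^3AF]=\E\M\bigl[\Delta((F^*)^3-F^3)\bigr]=3\E[F^2(1+R)]-\tfrac12\tau^2.\qedhere\]
\end{proof}

The next result is proved in Section \ref{sec:top}.

\begin{prop}\label{top}
One has $\norm{Q_{2p}}_2^2\geq2-\binom{2p}p\cI$.
\end{prop}

\begin{lemma}\label{sz}
One has $\norm{\M[\Delta|\Delta|]}_2\leq\sqrt{2/3}\;\tau$.
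\end{lemma}

\begin{proof}
Let $V_k=\E[\Delta_k|\Delta_k|\,|\,\X]$. By antisymmetry in $(X_k,X_k')$ we have $D_kV_k=V_k$. Hence
\[\Bigl\|\sum_kV_k\Bigr\|_2^2=\sum_{k,l}\E[D_lV_k\,D_kV_l]\leq\sum_{k,l}\norm{D_lV_k}_2^2 .\]
Fix $k$ and let $G=\Delta_k$. For $l\neq k$, let $G^{(l)}$ be $G$ with $X_l$ replaced by $X_l'$. The Cauchy--Schwarz inequality applied to $\int_b^a2|x|\,dx$ gives $(a|a|-b|b|)^2\leq\frac43(a-b)(a^3-b^3)$. Together with Jensen's inequality, this yields
\[\norm{D_lV_k}_2^2\leq\tfrac12\E\bigl[(G^{(l)}|G^{(l)}|-G|G|)^2\bigr]\leq\tfrac43\E[G^3D_lG],\]
where $D_l$ acts on $G$ with $X_k'$ held fixed. Only the components $F_M$ with $k\in M$ contribute to $G$, so $\sum_{l\neq k}D_lG=(p-1)G$. Since also $\norm{D_kV_k}_2^2\leq\E[G^4]$, we get $\sum_l\norm{D_lV_k}_2^2\leq\frac43p\,\E[\Delta_k^4]$. Summing over $k$ and dividing by $4p^2$ proves the claim.
\end{proof}

\subsection{An approximate chain rule}
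Let $\cL u(x)=u''(x)-xu'(x)$. Suppose that $u'$ is locally absolutely continuous, and fix a version of $u''$, defined everywhere and of at most quadratic growth. Taylor's formula, \eqref{A} and $\M[\Delta]=-F/2$ give
\begin{equation}\label{chain}
(\cL u)(F)+A[u(F)]=-\Theta[u],\qquad \Theta[u]:=u''(F)R+\Rem[u],
\end{equation}
where
\[\Rem[u]:=2\M\Bigl[\Delta^2\int_0^1(1-\theta)\bigl(u''(F+\theta\Delta)-u''(F)\bigr)d\theta\Bigr].\]

\begin{lemma}\label{rem}
The following bounds hold.
\begin{enumerate}[{\normalfont(a)}]
\item $|\Rem[u]|\leq2\norm{u''}_\infty(1+R)$.
\item $|\Rem[u]|\leq\frac13\Lip(u'')\sqrt{(1+R)\M[\Delta^4]}$, and hence $\E|\Rem[u]|\leq\frac13\Lip(u'')\tau$.
\item If $u''$ has total variation $V<\infty$, then $\E|\Rem[u]|\leq\frac56V\tau$.
\item If $u\in C^4$, then $|\E\Rem[u]|\leq\frac14\norm{u^{(4)}}_\infty\tau^2$.
\item $\norm{\Theta[u]}_2\leq5\norm{u''}_\infty\sigma+\frac{\sqrt2}3\Lip(u'')\tau$.
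\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Part (b) follows from $|\Rem[u]|\leq\frac13\Lip(u'')\M[|\Delta|^3]$ and the Cauchy--Schwarz inequality.

For (c), choose a nondecreasing function $m$ with $|m|\leq V/2$ and $|u''(x)-u''(y)|\leq|m(x)-m(y)|$ for all $x,y$. By exchangeability and Lemma \ref{sz},
\[\E|\Rem[u]|\leq\E\M\bigl[\Delta|\Delta|(m(F^*)-m(F))\bigr]=-2\E\bigl[m(F)\M[\Delta|\Delta|]\bigr]\leq\sqrt{2/3}\,V\tau .\]

For (d), note that $|\Rem[u]-\frac13u'''(F)\M[\Delta^3]|\leq\frac1{12}\norm{u^{(4)}}_\infty\M[\Delta^4]$. Furthermore,
\[\bigl|\E\M[u'''(F)\Delta^3]\bigr|=\tfrac12\bigl|\E\M[(u'''(F^*)-u'''(F))\Delta^3]\bigr|\leq\tfrac12\norm{u^{(4)}}_\infty\tau^2 .\]

For (e), use (a) on $\{R>1\}$, where $1+R\leq2R$, and (b) on $\{R\leq1\}$. Then apply $\norm R_2\leq\sigma$.
\end{proof}

\subsection{A covariance bound}
Let $T_tu(x)=\E[u(e^{-t}x+\sqrt{1-e^{-2t}}Z)]$ be the semigroup generated by $\cL$. Recall that $(T_tu)^{(j)}=e^{-jt}T_tu^{(j)}$.

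The Cauchy--Schwarz inequality bounds $\E[u(F)R]$ by a multiple of $\sigma$, and this produces the square root in \eqref{old}. The next result gains a second small factor. The reason is that $T_t$ damps the non-affine part of $u$ at rate at least $2$, while $R$ lies in the spectral subspace of $A$ strictly below $2$.

\begin{prop}\label{key}
Let $W=\sum_{r=1}^{2p-1}\lambda_r(1-\frac r{2p})Q_r$ with real $|\lambda_r|\leq1$, and let $u\in C^1(\R)$ satisfy $\Lip(u')\leq1$. Then
\[\bigl|\E[u(F)W]-\E[u'(Z)]\,\E[FW]\bigr|\leq4\sqrt p\,\sigma^2+\sigma\tau .\]
If $\E[u(Z)]=\E[u'(Z)]=0$, then moreover
\begin{equation}\label{rep}
\E[u(F)W]=\int_0^\infty\E\bigl[\Theta[T_tu]\,e^{tA}W\bigr]dt .
\end{equation}
\end{prop}

\begin{proof}
Since $\E[W]=0$, we may subtract an affine function from $u$ and assume $\E[u(Z)]=\E[u'(Z)]=0$. Let $u_t=T_tu$. For $t>0$, the commutation relation and Gaussian integration by parts give
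\begin{equation}\label{smooth}
\norm{u_t''}_\infty\leq e^{-2t},\qquad\norm{u_t'''}_\infty\leq\sqrt{\frac2\pi}\,\frac{e^{-3t}}{\sqrt{1-e^{-2t}}} .
\end{equation}
As $\E[u_t(Z)]=\E[u_t'(Z)]=0$, the first bound implies that $|u_t(x)|$ and $|\cL u_t(x)|$ are at most $Ce^{-2t}(1+x^2)$.

Define $\Psi(t)=\E[u_t(F)e^{tA}W]$. Because $F^2\in L^2$, this function is continuous on $[0,\infty)$ and may be differentiated under the expectation for $t>0$. By the symmetry of $A$ and \eqref{chain},
\[\Psi'(t)=\E\bigl[\bigl((\cL u_t)(F)+A[u_t(F)]\bigr)e^{tA}W\bigr]=-\E\bigl[\Theta[u_t]e^{tA}W\bigr].\]
Since $\norm{e^{tA}W}_2\leq e^{(2-1/p)t}\norm W_2$, we have $\Psi(t)\to0$ as $t\to\infty$. This gives \eqref{rep}; the estimates below show that the integral converges absolutely.

Put $m(t)=e^{-2t}\norm{e^{tA}W}_2$ and $b_r=2-r/p\in[1/p,2)$. Then
\[m(t)^2\leq\sum_{r=1}^{2p-1}\frac{b_r^2}4e^{-2b_rt}\norm{Q_r}_2^2,\qquad\sigma^2=\sum_{r=1}^{2p-1}\frac{b_r}2\norm{Q_r}_2^2 .\]
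Hence $m(t)\leq\sigma$. Using $2b_r-1/p\geq b_r$, we also get $\int_0^\infty e^{t/p}m(t)^2dt\leq\sigma^2/2$, so $\int_0^\infty m(t)\,dt\leq\sigma\sqrt{p/2}$ by the Cauchy--Schwarz inequality. Now \eqref{rep}, \eqref{smooth} and Lemma \ref{rem}(e) yield
\[|\E[u(F)W]|\leq\int_0^\infty\Bigl(5\sigma+\frac{2\tau}{3\sqrt\pi}\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\Bigr)m(t)\,dt\leq\frac5{\sqrt2}\sqrt p\,\sigma^2+\frac{\sqrt\pi}3\sigma\tau.\qedhere\]
\end{proof}

\section{A de Jong theorem with optimal rates}\label{sec:main}
From now on $F$ may again depend on infinitely many variables. Besides $d(F)$, we consider the error of the one-term Edgeworth expansion,
\[\zeta(F):=\sup\Bigl\{\Bigl|\E[h(F)]-\E[h(Z)]-\frac{\kappa_3}6\E[h'''(Z)]\Bigr|\;:\;h\in C^4(\R),\ \norm{h^{(4)}}_\infty\leq1\Bigr\}.\]

\begin{theorem}[Optimal de Jong theorem]\label{main}
Let $F\in L^4$ be a completely degenerate $U$-statistic of order $p\geq1$ of a finite or infinite independent sequence, with $\E[F^2]=1$. Then
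\begin{gather}
d(F)\leq\tfrac12|\kappa_3|+12\sqrt p\,|\kappa_4|+5\tau,\label{m1}\\
\tfrac1{24}|\kappa_4|\leq\zeta(F)\leq\tfrac38\sqrt p\,\bigl(|\kappa_4|+\tau^2\bigr).\label{m2}
\end{gather}
Moreover, with $\eta:=|\kappa_4|+\binom{2p}p\cI$, one has
\begin{equation}\label{m3}
\kappa_3^2\leq\eta\qquad\text{and}\qquad|\kappa_4|+\tau^2\leq6\eta .
\end{equation}
\end{theorem}

\begin{cor}\label{explicit}
In the situation of Theorem \ref{main},
\[d(F)\leq5.1\sqrt\eta,\qquad\zeta(F)\leq\tfrac94\sqrt p\,\eta,\qquad\eta\leq|\kappa_4|+p\tbinom{2p}p\rho^2 .\]
In particular, a sequence of such statistics of possibly varying orders is asymptotically normal as soon as $\kappa_4\to0$ and $4^p\cI\to0$.
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item The gain over \eqref{old} can be a full square. Let $F=m^{-1/2}\sum_{j=1}^mU_jV_j$, where the $U_j$ and $V_j$ are independent normalized sums of $m$ random signs each. Then $\kappa_3=0$, $\kappa_4\sim6/m$ and $\rho=1/m$. The bound \eqref{old} is of order $m^{-1/2}$. By Theorem \ref{twosided} below, \eqref{m1} gives the true order $m^{-1}$ for both distances.
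\item The term $\tau$ in \eqref{m1} cannot be replaced by a higher power of $\tau$. For a normalized sum of $n$ independent products of $p$ signs, one has $\kappa_3=0$, $\kappa_4=-2/n$ and $\tau^2=4/n$, while $d_{\mathcal K}(F,Z)$ is of order $n^{-1/2}$.
\item Nor can $\tau$ be replaced by $\rho$ in general. The normalized difference of two independent Poisson variables with mean $\lambda\geq1$ lies in $\mathcal H_1$ with $\rho$ arbitrarily small, by infinite divisibility. It has $\kappa_3=0$ and $\kappa_4=1/(2\lambda)$. Being a lattice variable, it satisfies $d_{\mathcal K}(F,Z)\geq c\sqrt{\kappa_4}$. So no bound on $d(F)$ in terms of $\kappa_3$, $\kappa_4$ and $\rho$ alone can avoid the square root.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{explicit}}
Call a function $w$ \textit{$\lambda$-regular} if $\norm w_\infty\leq\lambda$ and either $\Lip(w)\leq2\lambda$, or $w$ is left-continuous with total variation at most $2\lambda$. By Lemma \ref{rem}(b) and (c),
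\begin{equation}\label{regular}
\E|\Rem[u]|\leq\tfrac53\lambda\tau\quad\text{whenever $u''$ is $\lambda$-regular.}
\end{equation}

\begin{lemma}\label{stein}
\begin{enumerate}[{\normalfont(a)}]
\item If $h$ is $1$-Lipschitz or $h=\one_{(-\infty,z]}$, there is a function $v$ such that $\cL v=h-\E[h(Z)]$ everywhere and $v''$ is $1$-regular.
\item If $g$ is $1$-regular, there is a function $u$ such that $\cL u=g-\E[g(Z)]$ everywhere and $u''$ is $2$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_h$ be the bounded solution of Stein's equation $\phi'(x)-x\phi(x)=h(x)-\E[h(Z)]$, where $\phi_h'$ is defined at every point by the equation. We use the following facts from \cite[Lemmas 2.3 and 2.4]{CGS11}. For Lipschitz $h$, one has $\norm{\phi_h'}_\infty\leq\Lip(h)$ and $\Lip(\phi_h')\leq2\Lip(h)$. For $h=\one_{(-\infty,z]}$, the solution $\phi_z$ satisfies $\norm{\phi_z'}_\infty\leq1$, and $x\mapsto x\phi_z(x)$ is increasing with oscillation at most $1$. Thus $\phi_z'$ is left-continuous with total variation at most $2$.

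Taking primitives gives (a), and also (b) for Lipschitz $g$. In the remaining case, write $g=g(\infty)+\int\one_{(-\infty,z]}\,\nu(dz)$ for a signed measure $\nu$ of total variation at most $2$, and take $u'=\int\phi_z\,\nu(dz)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{explicit}]
By Lemma \ref{trunc}, we may assume that $F$ depends on finitely many variables. For $\zeta$, note that $L^4$-convergence gives $\E[h(F_n)]\to\E[h(F)]$ for every admissible $h$. If $\cL v=h-\E[h(Z)]$ and $g=v''$, then taking expectations in \eqref{chain} gives
\begin{equation}\label{start}
\E[h(F)]-\E[h(Z)]=-\E[g(F)R]-\E\Rem[v].
\end{equation}

\textit{Step 1: proof of \eqref{m1}.} Let $h$ and $v$ be as in Lemma \ref{stein}(a). From \eqref{start}, \eqref{regular} and \eqref{sigma} we first obtain
\begin{equation}\label{crude}
d(F)\leq\sigma+\tfrac53\tau .
\end{equation}
This proves \eqref{m1} if $\sigma\leq\tau$. So assume $\tau<\sigma$. Then \eqref{sigma} gives $\sigma^2\leq\frac25\kappa_4$.

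Choose $u$ for $g=v''$ as in Lemma \ref{stein}(b). By $\E[R]=0$ and \eqref{chain},
\[\E[g(F)R]=-\E[u(F)AR]-\E[u''(F)R^2]-\E[\Rem[u]R].\]
The middle term is at most $2\sigma^2$ in absolute value. Since $R\geq-1$, the bound \eqref{regular} and Lemma \ref{rem}(a) show that
\[\E|\Rem[u]R|\leq\E|\Rem[u]|+4\E[(1+R)R\one_{\{R>1\}}]\leq\tfrac{10}3\tau+8\sigma^2 .\]
For the first term, apply Proposition \ref{key} to $u/2$ and $W=AR/2$, for which $\lambda_r=r/(2p)$. We have $\E[FAR]=\E[FR]=\kappa_3/2$. Gaussian integration by parts gives $|\E[u'(Z)]|=|\E[Zg(Z)]|\leq1$. Therefore
\[|\E[u(F)AR]|\leq\tfrac12|\kappa_3|+16\sqrt p\,\sigma^2+4\sigma\tau .\]
Inserting these bounds into \eqref{start} and using $\tau<\sigma$, we arrive at
\[d(F)\leq\tfrac12|\kappa_3|+5\tau+30\sqrt p\,\sigma^2\leq\tfrac12|\kappa_3|+5\tau+12\sqrt p\,\kappa_4 .\]

\textit{Step 2: proof of \eqref{m2}.} The lower bound follows by taking $h(x)=x^4/24$. For the upper bound, let $\norm{h^{(4)}}_\infty\leq1$ and $v=-\int_0^\infty(T_th-\E[h(Z)])\,dt$. Then $\cL v=h-\E[h(Z)]$ and
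\begin{equation}\label{vj}
v^{(j)}=-\int_0^\infty e^{-jt}T_th^{(j)}\,dt,\qquad\E[v^{(j)}(Z)]=-\frac1j\E[h^{(j)}(Z)]
\end{equation}
for $1\leq j\leq4$. Thus $g=v''$ satisfies $\norm{g''}_\infty\leq\frac14$ and $\E[g'(Z)]=-\frac13\E[h'''(Z)]$. In \eqref{start}, apply Proposition \ref{key} to $4g$ and $W=R$, and apply Lemma \ref{rem}(d) to $v$. This gives
\[\zeta(F)\leq\sqrt p\,\sigma^2+\tfrac14\sigma\tau+\tfrac1{16}\tau^2\leq\tfrac98\sqrt p\,\sigma^2+\tfrac3{16}\tau^2,\]
and \eqref{m2} follows from \eqref{sigma}.

\textit{Step 3: proof of \eqref{m3} and of the corollary.} By Proposition \ref{top},
\[\sum_{r=1}^{2p-1}\norm{Q_r}_2^2=\kappa_4+2-\norm{Q_{2p}}_2^2\leq\kappa_4+\tbinom{2p}p\cI\leq\eta .\]
The left-hand side dominates both $\sigma^2$ and $\kappa_3^2=\E[FQ_p]^2$. Hence
\[\tau^2=6\sigma^2-2\kappa_4\leq4\kappa_4+6\tbinom{2p}p\cI,\]
which proves \eqref{m3}. Finally, \eqref{crude} gives $d(F)\leq(1+\frac53\sqrt6)\sqrt\eta\leq5.1\sqrt\eta$. The bound on $\zeta(F)$ in the corollary follows from \eqref{m2} and \eqref{m3}.
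\end{proof}

\section{Homogeneous sums}\label{sec:hom}
In this section the $X_k$ are real-valued, with mean zero, variance one and finite fourth moments. We consider
\[F=P(\X)\in L^4,\qquad P(x)=\sum_{|M|=p}a_M\prod_{k\in M}x_k,\qquad\sum_Ma_M^2=1 .\]
Write $\partial_SP$ for the derivative of $P$ in the variables indexed by $S$. Since $\Delta_k=(X_k'-X_k)\partial_kP(\X)$,
\begin{equation}\label{tauhom}
\tau^2=\frac1p\sum_k\bigl(\E[X_k^4]+3\bigr)\E\bigl[\partial_kP(\X)^4\bigr].
\end{equation}

\begin{theorem}[Two-sided bound]\label{twosided}
Let the $X_k$ be identically distributed. There is a constant $C$, depending only on $p$ and the law of $X_1$, such that
\[d(F)\leq C\bigl(|\kappa_3|+|\kappa_4|+\rho\bigr).\]
If $\E[X_1^8]<\infty$, then also
\[|\kappa_3|+|\kappa_4|\leq C\bigl(\min\{d_{\mathcal W}(F,Z),d_{\mathcal K}(F,Z)\}+\rho^2\bigr).\]
\end{theorem}

For the next result, the $X_k$ need not be identically distributed. Put
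\[s_k=\E[X_k^3],\qquad\beta_k=\E[X_k^4]-1-s_k^2=\E\bigl[(X_k^2-s_kX_k-1)^2\bigr],\qquad p_0=\sup_k\frac{4+s_k^2}{2\beta_k}.\]
Note that $\beta_k=0$ exactly when $X_k$ takes only two values. So $p_0<\infty$ for every other i.i.d.\ sequence.

\begin{theorem}[Influence-free bound]\label{free}
Suppose that $p>p_0$, and let $K=p(1+2p_0)/(p-p_0)$. Then $\kappa_4\geq0$ and $\tau^2\leq K\kappa_4$. Moreover,
\[d(F)\leq2.4\sqrt{K\kappa_4}\qquad\text{and}\qquad\tfrac1{24}\kappa_4\leq\zeta(F)\leq\tfrac34K\sqrt p\,\kappa_4 .\]
\end{theorem}

\begin{cor}\label{orderfree}
If $p_0<\infty$, then $d(F)\leq C(\sqrt{|\kappa_4|}+\rho)$ for all orders $p$, with $C$ depending only on $p_0$.
\end{cor}

Say that the law of $X$ \textit{satisfies the fourth moment theorem at order $p$} if every sequence of normalized homogeneous sums of order $p$ in independent copies of $X$ with $\kappa_4\to0$ converges in distribution to $Z$. Let $r_p$ be the infimum of all $r$ such that this holds for every standardized $X$ with $\E[X^3]=0$ and $r\leq\E[X^4]<\infty$.

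\begin{cor}\label{threshold}
Let $X$ be standardized with a finite fourth moment, and let $p\geq2$.
\begin{enumerate}[{\normalfont(a)}]
\item The fourth moment theorem holds at order $p$ if
\[\E[X^4]>1+\E[X^3]^2+\frac{4+\E[X^3]^2}{2p}.\]
\item It fails at order $p$ if $\E[X^4]<3^{1/p}$, and it fails at order $2$ if $\E[X^4]<2$.
\end{enumerate}
In particular, $3^{1/p}\leq r_p\leq1+2/p$ and $r_2=2$.
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item The uniform law has $\E[X^4]=9/5$ and is not covered by \cite{NPPS16}. It violates the fourth moment theorem at order $2$ and satisfies it at every order $p\geq3$.
\item Corollary \ref{orderfree} is false for random signs. The function $B_1=\frac12(x_1x_3+x_2x_3+x_1x_4-x_2x_4)$, familiar from \cite{Amb06}, maps signs to signs. Its $j$-fold iterate $B_j$ on disjoint blocks is a random sign of order $2^j$, all of whose influences equal $2^{-j}$. The proof of Corollary \ref{threshold}(b) provides a non-normal quadratic form in signs with $\kappa_4=0$. Substituting independent copies of $B_j$ into it leaves its law unchanged and gives $p=2^{j+1}$ and $\rho^2\leq2/p$. Thus $K_p$ in \eqref{old} must grow at least linearly along the powers of two.
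\item We do not determine the best $K_p$ for general $U$-statistics between this linear lower bound and $p\binom{2p}p$. Nor do we settle the value of $r_p$ for $p\geq3$, or whether Corollary \ref{orderfree} holds for asymmetric two-point laws.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{twosided}}
Here $C$ denotes constants depending only on $p$ and the law of $X_1$.

We first recall a form of hypercontractivity (cf.\ \cite{MOO10}). Let $\mathcal V$ be a space of centered functions of $X_1$ on which $\norm w_4\leq H\norm w_2$. For $a\in\R$, $w\in\mathcal V$ and $b=\norm w_2$,
\[\E[(a+w)^4]\leq a^4+8a^2b^2+3H^4b^4\leq(a^2+4H^2b^2)^2 .\]
Hence $\norm{a+w/(2H)}_4\leq\norm{a+w}_2$. This inequality tensorizes by Minkowski's inequality. It follows that
\begin{equation}\label{hyper}
\norm G_4\leq(2H)^q\norm G_2
\end{equation}
for every linear combination $G$ of products $\prod_{k\in M}w_k(X_k)$ with $w_k\in\mathcal V$ and $|M|\leq q$.

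Take $\mathcal V=\operatorname{span}\{x\}$. Then \eqref{hyper} gives $\norm F_4\leq C$ and, by \eqref{tauhom}, $\tau^2\leq C\cI\leq C\rho^2$. The upper bound now follows from \eqref{m1}.

For the lower bound, suppose first that $P$ involves finitely many variables. Since $\E[X_1^8]<\infty$, we may take the finite-dimensional space $\mathcal V=\operatorname{span}\{x,x^2-1\}$. Then \eqref{hyper} applies to linear combinations of the $Q_r$, so $\norm{e^{tA}R}_4\leq Ce^{2t}\sigma$.

Let $h\in C_c^\infty(\R)$. Define $v$ as in Step 2 above, so that \eqref{vj} holds for all $j\geq1$. Put $g=v''$ and
\[\bar g(x)=g(x)-\E[g(Z)]-\E[g'(Z)]x-\tfrac12\E[g''(Z)](x^2-1).\]
The functions $\bar g$, $\bar g'$ and $\bar g''$ have Gaussian mean zero. Hence $u_t=T_t\bar g$ satisfies
\[\norm{u_t'''}_\infty\leq e^{-3t}\norm{h^{(5)}}_\infty,\qquad|u_t''(x)|\leq e^{-3t}\norm{h^{(5)}}_\infty(1+|x|).\]
By Lemma \ref{rem}(b), H\"older's inequality and $\sigma\leq\norm F_4^2\leq C$,
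\begin{align*}
\norm{\Theta[u_t]}_{4/3}&\leq e^{-3t}\norm{h^{(5)}}_\infty\bigl(\norm{1+|F|}_4\,\sigma+\norm{1+R}_2^{1/2}\tau\bigr)\\
&\leq Ce^{-3t}\norm{h^{(5)}}_\infty(\sigma+\tau).
\end{align*}
As $\bar g''$ is bounded, \eqref{rep} applies and gives $|\E[\bar g(F)R]|\leq C\norm{h^{(5)}}_\infty(\sigma^2+\tau^2)$. Combining this with \eqref{start}, \eqref{vj}, Lemma \ref{square} and Lemma \ref{rem}(d), we obtain
\begin{multline}\label{edge2}
\Bigl|\E[h(F)]-\E[h(Z)]-\frac{\kappa_3}6\E[h'''(Z)]-\frac{\sigma^2}8\E[h^{(4)}(Z)]\Bigr|\\
\leq C\norm{h^{(5)}}_\infty(\sigma^2+\tau^2)+\norm{h^{(4)}}_\infty\tau^2 .
\end{multline}

Fix an even $\chi\in C_c^\infty(\R)$ that equals $1$ near $0$, and let $h_1(x)=x^4\chi(\eps x)$. Then $\E[h_1'''(Z)]=0$. As $\eps\to0$, we have $\E[h_1^{(4)}(Z)]\to24$ and $\norm{h_1^{(5)}}_\infty\to0$. So for a small fixed $\eps$, independent of $P$, the term in $\sigma^2$ on the right of \eqref{edge2} can be absorbed on the left. This gives
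\[\sigma^2\leq C\bigl(|\E[h_1(F)]-\E[h_1(Z)]|+\tau^2\bigr).\]
Next, apply \eqref{edge2} to a fixed $h_2\in C_c^\infty(\R)$ with $\E[h_2'''(Z)]\neq0$, and use $|\kappa_4|\leq3\sigma^2+\tau^2/2$. The result is
\[|\kappa_3|+|\kappa_4|\leq C\Bigl(\sum_{i=1}^2|\E[h_i(F)]-\E[h_i(Z)]|+\tau^2\Bigr).\]
By Lemma \ref{trunc}, this inequality extends to infinite sums. Each difference on the right is at most $\norm{h_i'}_\infty d_{\mathcal W}(F,Z)$, and also at most $\norm{h_i'}_{L^1(\R)}d_{\mathcal K}(F,Z)$. Since $\tau^2\leq C\rho^2$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{free} and its corollaries}

\begin{proof}[Proof of Theorem \ref{free}]
By Lemma \ref{trunc}, we may assume that $P$ involves finitely many variables. Let $\mathbb Y=(Y_k)$ be independent variables, independent of $\X$, where $Y_k$ is centered and supported on the two roots of $y^2=s_ky+1$. Then $Y_k$ has the same first three moments as $X_k$, and $\E[X_k^4]-\E[Y_k^4]=\beta_k$.

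For a multilinear polynomial $G$, replacing $Y_k$ by $X_k$ therefore increases $\E[G^4]$ by exactly $\beta_k\E[(\partial_kG)^4]$. Define
\[b_S:=\Bigl(\prod_{k\in S}\beta_k\Bigr)\E\bigl[\partial_SP(\mathbb Y)^4\bigr]\geq0,\qquad B:=\sum_{S\neq\emptyset}b_S .\]
Replacing the variables one at a time, in $P$ and in $\partial_kP$, gives
\begin{equation}\label{expand}
\E[F^4]=\E[P(\mathbb Y)^4]+B,\qquad\beta_k\E\bigl[\partial_kP(\X)^4\bigr]=\sum_{S\ni k}b_S .
\end{equation}
Apply \eqref{sigma} and \eqref{tauhom} to the normalized homogeneous sum $P(\mathbb Y)$. Since its $\sigma^2$ is nonnegative,
\[\E[P(\mathbb Y)^4]-3\geq-\frac1{2p}\sum_k(4+s_k^2)\E\bigl[\partial_kP(\mathbb Y)^4\bigr]\geq-\frac{p_0}p\sum_kb_{\{k\}}\geq-\frac{p_0}pB .\]
By \eqref{expand}, it follows that $\kappa_4\geq(1-p_0/p)B\geq0$.

On the other hand, $\E[X_k^4]+3=\beta_k+4+s_k^2\leq(1+2p_0)\beta_k$, and $b_S=0$ for $|S|>p$. Thus \eqref{tauhom} and \eqref{expand} give
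\[\tau^2\leq\frac{1+2p_0}p\sum_S|S|\,b_S\leq(1+2p_0)B\leq K\kappa_4 .\]
Since $K\geq1$, \eqref{sigma} yields $\sigma^2\leq K\kappa_4/2$. The remaining claims follow from \eqref{crude} and \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orderfree}]
For $p\geq2p_0$, use Theorem \ref{free}, where now $K\leq2+4p_0$. For $p<2p_0$, use Corollary \ref{explicit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
The condition in (a) says that $p>p_0$, so Theorem \ref{free} applies.

For (b), it suffices to find one normalized homogeneous sum $F$ of order $p$ with negative fourth cumulant. Indeed, let $G$ be a product of $p$ independent normalized sums of $N$ further copies of $X$. Then $\E[G^4]\to3^p$ as $N\to\infty$, so $G$ has positive fourth cumulant for large $N$. Cumulants add over independent summands. Hence $F\cos\theta+G\sin\theta$ has fourth moment $3$ for some $\theta\in(0,\pi/2)$. This variable is not normal, since otherwise $G$ would be normal by Cram\'er's decomposition theorem. The constant sequence is then a counterexample.

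Write $c=\E[X^4]$. If $c<3^{1/p}$, take $F=X_1\cdots X_p$. If $p=2$ and $c<2$, let $(H_{ij})$ be a Hadamard matrix whose size $n$ is a power of two, and put
\[F=\sum_{i=1}^nX_iC_i,\qquad C_i=\frac1n\sum_{j=1}^nH_{ij}X_{n+j}.\]
Then $\sum_iC_i^2=\frac1n\sum_jX_{n+j}^2$ and $\E[C_i^4]=n^{-2}(3+(c-3)/n)$. Conditioning on the $C_i$ gives
\[\kappa_4=3\E\Bigl[\Bigl(\sum_iC_i^2\Bigr)^2\Bigr]+(c-3)\sum_i\E[C_i^4]-3=\frac{6(c-2)}n+\frac{(c-3)^2}{n^2},\]
which is negative for large $n$.
\end{proof}

\section{Proof of Proposition \ref{top}}\label{sec:top}
Write $F_M=f_M(X_k,k\in M)$, and let $F_JF_K$ be a term in the expansion of $F^2$. If $J$ and $K$ intersect, it depends on fewer than $2p$ variables. If they are disjoint, it is centered in each of its $2p$ variables. Therefore
\[Q_{2p}=\sum_{|M|=2p}q_M(X_k,k\in M),\qquad q_M=\sum_{J\subseteq M,\,|J|=p}f_Jf_{M\setminus J},\]
and the summands of $Q_{2p}$ are orthogonal.

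Let $(E,\mu)$ be the disjoint union of the state spaces $E_1,\dots,E_n$, each carrying the law of the corresponding $X_k$. Call a tuple $x$ of points of $E$ \textit{transversal} if its entries lie in distinct pieces, and let $M(x)$ be the set of indices of those pieces. Define $a(x)=(p!)^{-1/2}f_{M(x)}(x)$ for transversal $x\in E^p$, and $a(x)=0$ otherwise. Then $a$ is symmetric and has norm one in $L^2(\mu^p)$. The symmetrization of $a\otimes a$ is
\[b(x)=\binom{2p}p^{-1}\sum_{I\subseteq\{1,\dots,2p\},\,|I|=p}a(x_I)a(x_{I^c}).\]
On the set $\mathcal T$ of transversal $2p$-tuples, $b(x)=\frac{p!}{(2p)!}q_{M(x)}(x)$. Each $M$ arises from $(2p)!$ orderings, so
\begin{equation}\label{t1}
\norm{Q_{2p}}_2^2=\binom{2p}p\norm{b\one_{\mathcal T}}^2 .
\end{equation}

Next, we use the computation of Nualart and Peccati \cite{NuP05}. In $\norm b^2=\langle b,a\otimes a\rangle$, the integral indexed by $I$ equals the squared norm of the contraction $a\otimes_ra$, where $r=|I\cap\{1,\dots,p\}|$. It is thus nonnegative, and it equals $1$ for $r=0$ and for $r=p$. Hence
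\begin{equation}\label{t2}
\binom{2p}p\norm b^2\geq2 .
\end{equation}

Finally, the complement of $\mathcal T$ is covered by the sets $N_k$ of tuples with at least two entries in $E_k$. Each $N_k$ is invariant under permutations, so $b\one_{N_k}$ is the symmetrization of $(a\otimes a)\one_{N_k}$. The latter function vanishes unless each half of the tuple has exactly one entry in $E_k$. Consequently,
\begin{equation}\label{t3}
\norm{b\one_{\mathcal T^c}}^2\leq\sum_k\norm{(a\otimes a)\one_{N_k}}^2=\sum_k\Inf_k^2=\cI .
\end{equation}
The proposition follows from \eqref{t1}, \eqref{t2} and \eqref{t3}.\qed

\end{document}
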